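\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Gromoll--Meyer-type theorems on Finsler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact domain in a complete open Finsler $n$-manifold is said to have
unstable boundary if every normal geodesic, followed backwards, has index at
least $n-1$. By Morse theory, a manifold exhausted by such domains is
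homeomorphic to $\R^n$, and diffeomorphic to it if $n\ne4$.

This gives the Gromoll--Meyer theorem for positive flag curvature if a Busemann
function is differentiable outside a compact set, or if the metric is Berwald
outside a compact set. If the manifold has a smooth blow-down, then
non-negative flag curvature suffices. On compact sets nothing is assumed about
the tangent curvature. The case of an arbitrary end is not settled.
\end{abstract}

\maketitle

A complete non-compact Riemannian manifold of positive sectional curvature is
diffeomorphic to Euclidean space. This theorem of Gromoll and Meyer
\cite{GM69}, like the soul theorem \cite{CG72}, rests on the convexity of
Busemann functions. Whether it holds for complete Finsler manifolds of positive
flag curvature is an open problem. Flag curvature bounds the Hessian of a
Busemann function only for the connection whose reference vector is the
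direction of the ray. Changing the reference vector produces Shen's tangent
curvature \cite{She01}, which has no sign.

The results known to us therefore constrain the tangent curvature throughout
the manifold. It vanishes on Berwald manifolds, whose geodesics are those of a
Riemannian metric \cite{Sza81}. Ohta \cite{Oht09} derived uniform smoothness of
the distance from bounds on both curvatures. Kell \cite{Kel19} showed that
Busemann functions are convex in $p$-uniformly smooth spaces and, in
non-negative flag curvature, along geodesics over which the tangent curvature
vanishes. Kondo, Ohta and Tanaka \cite{KOT12} proved finiteness and
diffeomorphism theorems from a Toponogov theorem that needs assumptions on the
tangent curvature. The closest result is due to Shen and Zhao \cite{SZ}, who
obtain the Gromoll--Meyer theorem for a weighted flag curvature into which the
tangent curvature is built.

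Here we show that the tangent curvature on compact sets is irrelevant. Instead
of deforming the manifold along a convex function, we deform the paths that
start at a distant point and end outside a large domain. The critical paths are
geodesics, and their second variation involves no reference vector other than
their own velocity. Connectivity arguments of this kind go back to Frankel
\cite{Fra61}, see also \cite{FMR05}. Morse theory was used in place of triangle
comparison in Rademacher's Finsler sphere theorem \cite{Rad04}.

The method needs an exhaustion by domains with suitable boundary, and we
construct one for three kinds of ends. For positive flag curvature it is enough
that a Busemann function is differentiable outside a compact set
(Theorem \ref{thm:diff}), or that the metric is Berwald outside a compact set
(Theorem \ref{thm:berwald}). For non-negative flag curvature it is enough that
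some sequence of rescaled annuli converges smoothly
(Theorem \ref{thm:cone}). The first and third theorem do not require the
tangent curvature to vanish or to be small anywhere. This falls short of a
solution of the general problem. What is missing is stated as
Problem \ref{prob}.

\section{Preliminaries}

In all that follows $(M,F)$ is a connected non-compact Finsler manifold without
boundary of dimension $n\ge2$. The function $F$ is smooth and strongly convex
away from the zero section, and it need not be reversible. We assume that
$(M,F)$ is \emph{complete}, meaning both forward and backward complete. Thus
closed forward and backward balls are compact, geodesics are defined on $\R$,
and any two points are joined by a minimal geodesic. We use
\cite{BCS00,She01} for standard facts.

The fundamental tensor is denoted by $g_v$, the Christoffel symbols of the
Chern connection by $\Gamma^k_{ij}(x,v)$, and the flag curvature by $K$. A
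\emph{domain} is a non-empty compact set $D=\{f\le0\}$, where $f$ is smooth and
$0$ is a regular value. A family of domains \emph{exhausts} $M$ if every
compact set is contained in one of them.

\subsection{Hessians and convex boundaries}

Where $df\ne0$, the gradient is defined by $df=g_{\nabla f}(\nabla f,\cdot)$
and the Hessian by
\[
H_f(w,w)=\bigl(\partial_i\partial_jf-\Gamma^k_{ij}(x,\nabla f)\,
\partial_kf\bigr)w^iw^j .
\]
A regular level set of $f$ has the unit normal $\nu=\nabla f/F(\nabla f)$,
which for a domain points outwards. Its second fundamental form is the
restriction of $H_f/F(\nabla f)$ to $\ker df$ and is denoted by $\II$. The
boundary of a domain is \emph{strictly convex} if $\II$ is positive definite.

\begin{lem}\label{lem:div}
Let $f$ be locally $C^{1,1}$ with $F(\nabla f)=1$, and let $\mu$ be the volume
measure of $g_{\nabla f}$. Then almost everywhere
\[
H_f(\nabla f,\cdot)=0\qquad\text{and}\qquad
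\dv_\mu\nabla f=\tr_{g_{\nabla f}}H_f .
\]
\end{lem}

\begin{proof}
The field $Y=\nabla f$ is locally Lipschitz. Let $D$ be the covariant
derivative with reference vector $Y$, and work at a point where $Y$ is
differentiable. The Cartan tensor vanishes on $Y$. Hence differentiating
$df=g_Y(Y,\cdot)$ gives $H_f(w,w')=g_Y(D_wY,w')$. From $F(Y)=1$ we get
$H_f(\cdot,Y)=0$, and so $D_YY=0$ by symmetry of $H_f$. The derivative of
$\log\sqrt{\det g(x,Y(x))}$ along $Y$ is $\Gamma^a_{ai}Y^i$ plus a Cartan term
which is linear in $D_YY$. Therefore
$\dv_\mu Y=\partial_aY^a+\Gamma^a_{ai}Y^i=\tr DY$.
\end{proof}

\subsection{Second variation}

Let $\gamma:[a,b]\to M$ be a unit speed geodesic. Along $\gamma$ all norms,
covariant derivatives and curvature operators are taken with reference vector
$\dot\gamma$. For a piecewise smooth field $V$ perpendicular to $\dot\gamma$ put
\[
I(V)=\int_a^b|V'|^2-g_{\dot\gamma}(R(V,\dot\gamma)\dot\gamma,V)\,dt .
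\]
If $\sigma_s$ is a variation of $\gamma$ with variation field $V$, then the
second derivatives at $s=0$ of the length and of
$\frac12\int F(\dot\sigma_s)^2dt$ both equal
\begin{equation}\label{eq:second}
I(V)+\Bigl[g_{\dot\gamma}\bigl(D^{\dot\gamma}_s\partial_s\sigma,
\dot\gamma\bigr)\Bigr]_a^b ,
\end{equation}
see \cite[Chapter 5]{BCS00}. Suppose that the endpoint moves in a regular level
set of $f$ and that $\dot\gamma(b)=\nu$. Differentiating
$f(\sigma_s(b))=\mathrm{const}$ twice shows that the term at $b$ is
$-\II(V(b),V(b))$.

Our test fields will be $V=\varphi E$, where $E$ is parallel and perpendicular
to $\dot\gamma$. For fixed $\varphi\not\equiv0$ they form a space of dimension
$n-1$, and for $|E|=1$
\begin{equation}\label{eq:test}
I(\varphi E)=\int_a^b(\varphi')^2-K(\dot\gamma,E)\,\varphi^2\,dt .
\end{equation}

Fix $o\in M$ and write $r=d(o,\cdot)$. On $M\setminus\{o\}$ this function is
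locally semiconcave, and it is smooth off the cut locus, which is closed and
has measure zero. If $K\ge0$, then \eqref{eq:second} and \eqref{eq:test} with
linear $\varphi$ give
\begin{equation}\label{eq:hess}
H_r\le\frac1r\,(g_{\nabla r}-dr^2)
\end{equation}
off the cut locus.

\subsection{Busemann functions}

A \emph{ray} is a unit speed geodesic on $[0,\infty)$ which is minimal on every
segment, and a \emph{line} is such a geodesic on $\R$.

\begin{defn}[Busemann-type function]
A function $b:M\to\R$ is of \emph{Busemann type} if
\[
b(q)-b(p)\le d(p,q)\qquad\text{for all }p,q\in M
\]
and every $x\in M$ is the origin of a ray $\eta$ with $b(\eta(t))=b(x)+t$.
\end{defn}

A unit speed curve along which $b$ increases at unit rate is called
\emph{calibrated}. By the inequality above, it is a minimal geodesic.

The Busemann function $b_\gamma(x)=\lim_{t\to\infty}t-d(x,\gamma(t))$ of a ray
is of Busemann type, the calibrated rays being limits of minimal geodesics from
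$x$ to $\gamma(t)$. So is the \emph{Cheeger--Gromoll function}
$b_o=\sup_\gamma b_\gamma$, where $\gamma$ runs over the rays from $o$. Indeed,
as in \cite[Section 3.1]{Kel19}, choose $\gamma_i$ with
$b_{\gamma_i}(x)\to b_o(x)$ and take a limit of the $b_{\gamma_i}$-calibrated
rays from $x$. We have $b_o(\gamma(t))=t$ for every ray $\gamma$ from $o$.

\begin{lem}\label{lem:support}
Assume $K>0$. Let $b$ be of Busemann type and let $B\subset M$ be compact. Then
there is $k>0$ such that near each $x\in B$ there is a smooth function
$h\le b$ with $h(x)=b(x)$, $F(\nabla h)=1$ and
\[
H_h+dh^2\ge k\,g_{\nabla h}\qquad\text{at }x .
\]
\end{lem}

\begin{proof}
Let $k_0>0$ be a lower bound for $K$ on the compact set $\{d(B,\cdot)\le1\}$,
and put $T=2+8/k_0$. For a calibrated ray $\eta$ from $x$ define
\[
h=b(x)+T-d(\cdot,\eta(T)).
\]
Then $h\le b$ with equality at $x$. Since $\eta$ is minimal beyond $T$, the
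function $h$ is smooth near $x$, with $F(\nabla h)=1$ and
$\nabla h(x)=\dot\eta(0)$.

Let $E$ be a parallel perpendicular unit field along $\eta$, and let
$\varphi=1-t/T$. The length of a variation with fixed endpoint $\eta(T)$ bounds
$d(\cdot,\eta(T))$ from above. So \eqref{eq:second} and \eqref{eq:test} yield
\[
H_h(E(0),E(0))\ge-I(\varphi E)\ge\frac{k_0}{4}-\frac1T\ge\frac{k_0}{8}.
\]
As $H_h(\nabla h,\cdot)=0$, the claim holds with $k=\min\{k_0/8,1\}$.
\end{proof}

\section{Unstable boundaries}

In this section we show that the index of the normal geodesics of one domain
controls the topology inside it. Curvature enters only through
Lemma \ref{lem:unstable}.

Let $D$ be a domain and $x\in\partial D$. Denote by $\gamma_x$ the geodesic
with $\dot\gamma_x(0)=\nu(x)$. For compactly supported perpendicular fields $V$
along $\gamma_x|_{(-\infty,0]}$, which need not vanish at $0$, put
\[
Q_x(V)=I(V)-\II(V(0),V(0)).
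\]

\begin{defn}[unstable boundary]
The boundary $\partial D$ is \emph{unstable at $x$} if $Q_x$ is negative
definite on a space of dimension $n-1$. It is \emph{unstable} if this holds at
each of its points.
\end{defn}

\begin{lem}\label{lem:unstable}
Assume $K\ge0$. Then $\partial D$ is unstable at $x$ in each of the following
cases.
\begin{enumerate}
\item $\II$ is positive definite at $x$.
\item For some $k>0$ and $T>2/k$, all flags with pole $\dot\gamma_x(t)$,
$t\in[-T-1,-T]$, have curvature at least $k$.
\end{enumerate}
\end{lem}

\begin{proof}
In the first case let $\II\ge\kappa\,g_\nu$ with $\kappa>0$, and take
$\varphi=\max\{1+t/L,0\}$ with $L>1/\kappa$. By \eqref{eq:test} we get
$Q_x(\varphi E)\le(1/L-\kappa)|E|^2$.

In the second case let $\varphi=1$ on $[-T-1,-T]$, and let it decay linearly to
zero on the two adjacent intervals of length $T$. Then $\varphi(0)=0$ and
$Q_x(\varphi E)\le(2/T-k)|E|^2$.
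\end{proof}

\begin{rem*}
The second family of test fields also shows that a manifold with $K>0$ contains
no line.
\end{rem*}

\subsection{A connectivity theorem}

\begin{thm}[Connectivity Theorem]\label{thm:conn}
Let $D$ be a domain with unstable boundary and let
$C=M\setminus\interior D$. Then $C$ is connected and $\pi_l(M,C)=0$ for
$1\le l\le n-1$.
\end{thm}

\begin{rem*}
The proof follows the scheme of \cite[\S16 and \S22]{Mil63}. The paths start
far from $D$, so that no condition is needed at their initial point. This is
where backward completeness is essential.
\end{rem*}

\begin{proof}
Write $D=\{f\le0\}$. By means of parallel frames, a finite-dimensional space of
fields along a normal geodesic can be transplanted to all nearby normal
geodesics, including those of nearby level sets of $f$. The forms $Q$ depend
continuously on the geodesic and on $\II$. By compactness there are
$\delta,L>0$ with the following property: $df\ne0$ on $\{-\delta\le f\le0\}$,
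and at each point of this set the form $Q$ of the level set is negative
definite on an $(n-1)$-dimensional space of fields supported in $[-L,0]$.

The set $\{d(\cdot,D)\le L\}$ is compact and $M$ is not. Choose $y$ with
\[
\ell_0:=d(y,D)>L .
\]
The open set $U=\{f>-\delta\}$ deformation retracts onto $C$. Let $P$ be the
space of continuous paths in $M$ that start at $y$ and end in $U$. It is the
homotopy fiber of the inclusion $U\subset M$. So it suffices to show that for
$0\le i\le n-2$ every map $S^i\to P$ is homotopic to the map whose value is the
constant path at $y$.

Choose a smooth function $\chi:(-\delta,\infty)\to[0,\infty)$ that vanishes on
$[0,\infty)$, has $\chi'<0$ on $(-\delta,0)$, and tends to $\infty$ at
$-\delta$. For $x=(x_1,\dots,x_N)\in M^{N-1}\times U$ and $x_0=y$ put
\[
A(x)=N\sum_{j=1}^Nd(x_{j-1},x_j)^2+\chi(f(x_N)),\qquad X=\{A<a\}.
\]
For $x\in X$ all vertices lie in the forward ball of radius $\sqrt a$ about
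$y$, and $d(x_{j-1},x_j)<\sqrt{a/N}$. Given $a$, take $N$ so large that this is
less than the injectivity radius on the closure of that ball. Then each
$x\in X$ determines a broken geodesic in $P$, depending continuously on $x$.
The function $A$ is $C^1$ on $X$, and it is smooth where consecutive vertices
are distinct. The sets $\{A\le a'\}$ with $a'<a$ are compact.

A given map $S^i\to P$ is homotopic to a family of broken geodesics, and equal
subdivision of the segments does not increase $A$. Hence, for suitable
$a>\ell_0^2$ and $N$, we may assume that the map takes its values in $X$.

We determine the critical points of $A$. Variation of $x_1,\dots,x_{N-1}$ shows
that the incoming and outgoing velocities agree at each vertex. So a critical
point is a geodesic $\gamma:[0,1]\to M$ of some length $\ell$. If $\ell=0$, it
is the constant path and $A=0$. If $\ell>0$, variation of $x_N$ gives
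\[
2g_{\dot\gamma}(\dot\gamma,\cdot)=-\chi'(f)\,df\qquad\text{at }\gamma(1).
\]
Thus $-\delta<f(\gamma(1))<0$, and $\gamma$ meets this level set of $f$ in the
direction $\nu$. Since $\gamma(1)\in D$, we have $\ell\ge\ell_0>L$. In
particular the critical value is at least $\ell_0^2$, and $A$ is smooth near
the critical point.

Parametrize $\gamma$ by $[-\ell,0]$, and let $V\ne0$ belong to the negative
space described above. Choose a variation $\sigma_s$ with field $V$ which
starts at $y$ and ends on the same level set of $f$. Let $x(s)\in X$ consist of
the points of $\sigma_s$ at the division times. Then
\[
A(x(s))\le\ell\int_{-\ell}^0F(\dot\sigma_s)^2dt+\chi(f(x_N(0))),
\]
with equality at $s=0$. By \eqref{eq:second} the Hessian of $A$ on $x'(0)$ is
at most $2\ell\,Q(V)<0$. As $x'(0)$ depends linearly on $V$, the index of $A$
at $\gamma$ is at least $n-1$.

Now work on a compact sublevel set whose interior contains the image of $S^i$.
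Approximate $A$ there by a smooth Morse function $\tilde A$, in the $C^1$-sense
everywhere and in the $C^2$-sense near the non-constant critical points. If the
approximation is good enough, all critical points of $\tilde A$ with value at
least $\ell_0^2/4$ have index at least $n-1$. Hence the sublevel set of
$\tilde A$ containing our map is obtained, up to homotopy, from a sublevel set
contained in $\{A<\ell_0^2\}$ by attaching cells of dimension at least $n-1$.
Since $i\le n-2$, the map can be deformed into $\{A<\ell_0^2\}$.

The corresponding paths are shorter than $\ell_0$, so they do not meet $D$.
Shrinking each of them along itself contracts the family within $P$.
\end{proof}

\subsection{Recognizing Euclidean space}

\begin{lem}\label{lem:acyclic}
If $\partial D$ is unstable, then every component of $D$ is acyclic and every
loop in $D$ is contractible in $M$.
\end{lem}

\begin{proof}
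Let $\tilde C$ and $\tilde D$ be the preimages of $C$ and $D$ in the universal
cover $\tilde M$. By Theorem \ref{thm:conn} the pair $(\tilde M,\tilde C)$ is
$(n-1)$-connected. Excision gives $H_l(\tilde D,\partial\tilde D;\Z)=0$ for
$l\le n-1$.

Let $D'$ be a component of $\tilde D$. It is an orientable regular cover of a
component $D_0$ of $D$, with deck group $G$, say. If $D'$ were not compact,
then also $H_n(D',\partial D';\Z)=0$. The simplicial chain complex of
$(D',\partial D')$ would be a bounded acyclic complex of free $\Z G$-modules,
and hence contractible. This would force $H_n(D_0,\partial D_0;\Z/2)=0$, which
is false.

Thus $D'$ is compact, and by Lefschetz duality it is acyclic. Its Euler
characteristic equals $1$ and is divisible by $|G|$. So $G$ is trivial and $D'$
maps homeomorphically onto $D_0$.
\end{proof}

We use the following characterization of Euclidean space. A contractible open
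smooth $n$-manifold, $n\ge3$, in which every compact set lies in a compact set
with simply connected complement, is homeomorphic to $\R^n$, and it is
diffeomorphic to $\R^n$ if $n\ne4$. This is due to Stallings \cite{Sta62} for
$n\ge5$ and to Freedman \cite{Fre82} for $n=4$. For $n=3$ it follows from
\cite{Edw63} and Perelman's proof of the Poincar\'e conjecture \cite{MT07}.

\begin{cor}\label{cor:Rn}
If $M$ is exhausted by domains with unstable boundary, then it is homeomorphic
to $\R^n$, and diffeomorphic to $\R^n$ if $n\ne4$.
\end{cor}

\begin{proof}
Every loop and every cycle lies in one of the domains. By
Lemma \ref{lem:acyclic} the manifold $M$ is simply connected and acyclic, hence
contractible. This settles $n=2$. For $n\ge3$, Theorem \ref{thm:conn} gives
$\pi_2(M,C)=0$, so the complement of each of the domains is simply connected.
\end{proof}

\section{Ends of non-negatively curved manifolds}

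We now construct the exhaustion in three situations. In the first, the normal
geodesics come from a fixed compact set. In the other two, the boundaries are
strictly convex.

\subsection{Differentiable Busemann functions}

\begin{thm}\label{thm:diff}
Let $(M,F)$ be complete and non-compact with $K>0$. Assume that some function
of Busemann type is differentiable outside a compact set. Then $M$ is
homeomorphic to $\R^n$, and diffeomorphic to $\R^n$ if $n\ne4$.
\end{thm}

\begin{rem*}
The assumption holds if the complement of the interior of a domain has the form
$\Sigma\times[0,\infty)$, where the slices are the orbits of a compact group of
isometries of this complement. Take $b=d(\Sigma,\cdot)$ outside the domain and
$b=-d(\cdot,\Sigma)$ inside. The symmetry need not extend into the domain.
\end{rem*}

\begin{proof}
Let $b$ be of Busemann type and differentiable outside the compact set $Z$. If
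$\eta$ is a calibrated ray from $x\notin Z$, then $db\le F$ on $T_xM$ with
equality at $\dot\eta(0)$. Hence $\nabla b(x)=\dot\eta(0)$. Limits of
calibrated rays are calibrated, so $\nabla b$ is continuous on $M\setminus Z$.

Extend $\eta$ to a geodesic on $\R$, and let $T=T(x)\in(0,\infty]$ be the first
time with $\eta(-T)\in Z$. By Peano's theorem, $\nabla b$ has a local integral
curve through each point of $M\setminus Z$. Such curves are calibrated, and a
concatenation of calibrated curves is a geodesic. It follows that $\eta$ is
calibrated on $(-T,\infty)$. Since $M$ contains no line, $T$ is finite. With
$z=\eta(-T)$ we obtain
\begin{equation}\label{eq:back}
b(x)=b(z)+T,\qquad T=d(z,x).
\end{equation}
In particular, all sublevel sets of $b$ are compact.

Let $k>0$ be a lower bound for $K$ on the compact set
$Z'=\{d(\cdot,Z)\le2\}$, and let $c>\max_Zb+2/k+1$. On the compact set
$B=\{|b-c|\le1\}$ the function $T$ is bounded and larger than $2/k$, by
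\eqref{eq:back}. For $x\in B$ the segment $\eta([-T-1,-T])$ lies in the
interior of $Z'$. Therefore the compact set $\{\nabla b(x):x\in B\}$ has a
neighborhood $\mathcal N$ in the unit sphere bundle with the following
property. Every geodesic with initial velocity in $\mathcal N$ lies in $Z'$
during an interval $[-T-1,-T]$ with $T>2/k$.

Choose a smooth function $f$ with $|f-b|<\frac12$ on $M$ and with $df$ so close
to $db$ on $B$ that $df\ne0$ and $\nabla f/F(\nabla f)\in\mathcal N$ there.
Then $\{f\le c\}$ is a domain containing $\{b\le c-1\}$. Its boundary lies in
$B$ and is unstable by Lemma \ref{lem:unstable}(2). As $c$ is arbitrarily
large, Corollary \ref{cor:Rn} applies.
\end{proof}

\subsection{Berwald ends}

The metric is \emph{Berwald} on an open set if the symbols
$\Gamma^k_{ij}(x,v)$ do not depend on $v$ there. By Szab\'o's theorem
\cite{Sza81} they are then the Christoffel symbols of a Riemannian metric on
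that set.

A continuous function $u$ on a Riemannian manifold is called \emph{strictly
convex} if, for every point and every smooth $\phi$ defined near it,
$u-\epsilon\phi$ is convex near the point for some $\epsilon>0$. Greene and Wu
\cite[Section 3]{GW79} proved that such a function is a uniform limit of smooth
functions with positive definite Hessian. The manifold need not be complete.

\begin{thm}\label{thm:berwald}
Let $(M,F)$ be complete and non-compact with $K>0$. Assume that $F$ is Berwald
outside a compact set. Then $M$ is homeomorphic to $\R^n$, and diffeomorphic to
$\R^n$ if $n\ne4$.
\end{thm}

\begin{rem*}
The Cheeger--Gromoll function is now convex near infinity, but it need not be
convex inside the compact set. Hence the usual retraction of its sublevel sets
to a point is not available.
\end{rem*}

\begin{proof}
Let $F$ be Berwald outside the compact set $Z\ni o$, and let $\hat g$ be a
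Riemannian metric on $M\setminus Z$ with the same connection. On this set $H_f$
is the $\hat g$-Hessian of $f$, and geodesics of $F$ are geodesics of $\hat g$.

Let $b=b_o$. By Lemma \ref{lem:support}, the function $e^b$ is supported from
below at each $x\notin Z$ by a smooth function $e^h$. Its Hessian
$e^h(H_h+dh^2)$ at $x$ is positive definite, locally uniformly in $x$. Hence
$e^b$ is strictly convex on $(M\setminus Z,\hat g)$.

The argument of \cite{CG72} now shows that $\{b\le c\}$ is compact for
$c\ge\max_Zb$. Indeed, if $b(x)\le c$, then $b\le c$ along every minimal
geodesic from $o$ to $x$, since a larger maximum would be attained at an
interior point outside $Z$. If such points $x$ formed an unbounded set, we
would obtain a ray $\gamma$ from $o$ with $b\circ\gamma\le c$. This contradicts
$b(\gamma(t))=t$.

Choose a smooth $f$ on $M\setminus Z$ with positive definite Hessian and
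$|f-e^b|<1$. For every regular value $c>\max_Ze^b+2$ the set
$M\setminus\{f>c\}$ is a domain. Its boundary $\{f=c\}$ is strictly convex, and
hence unstable by Lemma \ref{lem:unstable}(1). These domains exhaust $M$, so
Corollary \ref{cor:Rn} applies.
\end{proof}

\subsection{Smooth blow-downs}

The last condition says that, along some sequence of radii, annuli have bounded
geometry at their own scale. It includes asymptotically conical ends over
arbitrary Finsler data. No self-similarity of the limit is assumed.

\begin{defn}[smooth blow-down]
We say that $(M,F)$ has a \emph{smooth blow-down} if there are radii
$R_j\to\infty$, a Finsler $n$-manifold $(W,F_\infty)$, which need not be
complete, a compact set $B\subset W$ and open embeddings $\psi_j:W\to M$ such
that
\begin{enumerate}
\item $\psi_j(B)$ contains the annulus $\{R_j\le r\le6R_j\}$;
\item $F_j=\psi_j^*F/R_j$ converges to $F_\infty$ smoothly on compact subsets
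of $TW\setminus0$;
\item $r_j=r\circ\psi_j/R_j$ converges locally uniformly to a function $\rho$.
\end{enumerate}
\end{defn}

By the first condition, $\{1<\rho<6\}$ is contained in $B$. Put
$W_0=\{2<\rho<4\}$. In the next two lemmas we assume $K\ge0$ and show that the
level sets of $\rho$ in $W_0$ are smooth and strictly convex. This is a
smooth Finsler counterpart of the principle that volume cones are metric cones
\cite{CC96}.

Let $\mu$ be the volume measure of $g_{\nabla r}$, which is defined off the cut
locus. For a unit vector $v$ at $o$ let $c(v)$ be its cut time. In polar
coordinates
\[
\mu=\theta(t,v)\,t^{n-1}\,dt\,dv,
\]
where $dv$ is the finite measure induced by $g_v$ on the indicatrix and
$\theta(t,v)=0$ for $t\ge c(v)$. For $t<c(v)$ we have
$\partial_t\log\theta=\tr H_r-(n-1)/t$ by Lemma \ref{lem:div}. So
\eqref{eq:hess} shows that $\theta$ is non-increasing in $t$. Consequently
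\[
\Theta(t)=\int\theta(t,v)\,dv
\]
decreases to a limit $\Theta_\infty$. The measure
$\mu_j=\psi_j^*\mu/R_j^n$ is the volume measure of the fundamental tensor of
$F_j$ at $\nabla r_j$. Its density in a chart is therefore locally bounded
above and below by positive constants, uniformly in $j$.

\begin{lem}\label{lem:C11}
On $W_0$ the function $\rho$ is locally $C^{1,1}$ and
$F_\infty(\nabla\rho)=1$. Moreover, $\nabla r_j\to\nabla\rho$ almost
everywhere.
\end{lem}

\begin{proof}
Let $E_j$ be the set of points $\exp_o(tv)$ with $R_j\le t\le4R_j$ and
$t<c(v)\le5R_j$. For such $v$ we have $\theta(5R_j,v)=0$, so that
\[
\mu(E_j)\le(4R_j)^n\bigl(\Theta(R_j)-\Theta(5R_j)\bigr)=o(R_j^n).
\]
Hence every $x\in W_0$ is a limit of points $x_j$ for which $\psi_j(x_j)$ lies
neither in $E_j$ nor in the cut locus. The minimal geodesic from $o$ to
$\psi_j(x_j)$ remains minimal up to radius $5R_j$. After passing to a
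subsequence, these geodesics give an $F_\infty$-geodesic $\gamma$ through $x$
with
\[
\rho(\gamma(t))=\rho(x)+t\qquad\text{for }|t|\le1 .
\]
We also have $\rho(q)-\rho(p)\le d_\infty(p,q)$. Thus
\[
\rho(x)+\epsilon-d_\infty(\cdot,\gamma(\epsilon))\le\rho\le
\rho(x)-\epsilon+d_\infty(\gamma(-\epsilon),\cdot),
\]
with equality at $x$. For small $\epsilon$ both bounds are smooth near $x$, and
their $C^2$-norms and the size of the neighborhood are controlled locally
uniformly in $x$. So $\rho$ is locally $C^{1,1}$ and
$\nabla\rho(x)=\dot\gamma(0)$.

At almost every $x\in W_0$ all $r_j$ are smooth. Any limit of the vectors
$\nabla r_j(x)$ is the final velocity of a unit speed geodesic along which
$\rho$ increases at unit rate. It therefore equals $\nabla\rho(x)$.
\end{proof}

\begin{lem}\label{lem:rigid}
The function $\rho$ is smooth on $W_0$, and with respect to $F_\infty$
\[
H_\rho=\frac1\rho\,(g_{\nabla\rho}-d\rho^2).
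\]
\end{lem}

\begin{proof}
Work in a chart. Since $r_j$ is locally semiconcave, the singular part of its
second derivative is non-positive. Hence \eqref{eq:hess} gives, for every
constant vector $w$ and in the sense of distributions,
\[
\partial_w^2r_j\le\Gamma^k_{il}(x,\nabla r_j)w^iw^l\,\partial_kr_j
+\frac1{r_j}\bigl(g_{\nabla r_j}(w,w)-dr_j(w)^2\bigr),
\]
where $\Gamma$ and $g$ belong to $F_j$. By Lemma \ref{lem:C11} the right-hand
side converges boundedly almost everywhere. In the limit we obtain
\begin{equation}\label{eq:limit}
H_\rho\le\frac1\rho\,(g_{\nabla\rho}-d\rho^2)\qquad\text{almost everywhere.}
\end{equation}

Let $\mu_\infty$ be the volume measure of $g_{\nabla\rho}$. For
$\phi\in C_c^\infty((2,4))$, dominated convergence gives
\begin{align*}
\int\phi(\rho)\,d\mu_\infty&=\lim_{j\to\infty}\int\phi(r_j)\,d\mu_j\\
&=\lim_{j\to\infty}\int\phi(t)\,\Theta(R_jt)\,t^{n-1}dt
=\Theta_\infty\int\phi(t)\,t^{n-1}dt .
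\end{align*}
The function $\phi(\rho)$ has compact support in $W_0$. So we can use
Lemma \ref{lem:div} and integrate by parts:
\begin{align*}
\int\phi(\rho)\tr H_\rho\,d\mu_\infty&=-\int\phi'(\rho)\,d\mu_\infty
=-\Theta_\infty\int\phi'(t)\,t^{n-1}dt\\
&=\int\phi(\rho)\,\frac{n-1}{\rho}\,d\mu_\infty .
\end{align*}
For $\phi\ge0$ this says that the traces of the two sides of \eqref{eq:limit}
have the same weighted integral. Thus equality holds in \eqref{eq:limit} almost
everywhere.

This equality expresses the second derivatives of $\rho$ as smooth functions of
$x$, $\rho$ and $d\rho$. Therefore $\rho$ is $C^2$ and, by induction, smooth.
\end{proof}

\begin{thm}\label{thm:cone}
Let $(M,F)$ be complete and non-compact with $K\ge0$. Assume that it has a
smooth blow-down. Then $M$ is homeomorphic to $\R^n$, and diffeomorphic to
$\R^n$ if $n\ne4$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:rigid}, the set $\Sigma=\{\rho=3\}$ is a compact smooth
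hypersurface with $\II=\frac13g_\nu$ for $F_\infty$. Its second fundamental
form for $F_j$ is therefore positive definite when $j$ is large. Assume in
addition that $|r_j-\rho|<\frac1{10}$ on $B$, and put
\[
D_j=\{r\le\tfrac52R_j\}\cup\psi_j(\{2\le\rho\le3\}).
\]
This set is compact. Within the annulus
$\{\frac{11}5R_j<r<\frac{19}5R_j\}$ it agrees with $\psi_j(\{\rho\le3\})$, and
it has no boundary points outside this annulus. So $D_j$ is a domain with
strictly convex boundary $\psi_j(\Sigma)$. The domains $D_j$ exhaust $M$, and
we conclude by Lemma \ref{lem:unstable}(1) and Corollary \ref{cor:Rn}.
\end{proof}

For an arbitrary end, the sublevel sets of a Busemann-type function may be
non-compact, and they have corners wherever several calibrated rays start.
Rounding such a corner creates normals that are not directions of rays, and
Lemma \ref{lem:support} says nothing about them. By Corollary \ref{cor:Rn}, a
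positive answer to the following question would give the general theorem, up to
the smooth structure in dimension four.

\begin{problem}\label{prob}
Is every complete non-compact Finsler manifold of positive flag curvature
exhausted by domains with unstable boundary?
\end{problem}

\begin{thebibliography}{FMR05}

\bibitem[BCS00]{BCS00}
D.~Bao, S.-S.~Chern, and Z.~Shen, \emph{An introduction to Riemann--Finsler
geometry}, Springer, 2000.

\bibitem[CC96]{CC96}
J.~Cheeger and T.~H. Colding, \emph{Lower bounds on Ricci curvature and the
almost rigidity of warped products}, Ann. of Math. (2) \textbf{144} (1996),
189--237.

\bibitem[CG72]{CG72}
J.~Cheeger and D.~Gromoll, \emph{On the structure of complete manifolds of
nonnegative curvature}, Ann. of Math. (2) \textbf{96} (1972), 413--443.

\bibitem[Edw63]{Edw63}
C.~H. Edwards, Jr., \emph{Open 3-manifolds which are simply connected at
infinity}, Proc. Amer. Math. Soc. \textbf{14} (1963), 391--395.

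\bibitem[FMR05]{FMR05}
F.~Fang, S.~Mendon\c{c}a, and X.~Rong, \emph{A connectedness principle in the
geometry of positive curvature}, Comm. Anal. Geom. \textbf{13} (2005),
671--695.

\bibitem[Fra61]{Fra61}
T.~Frankel, \emph{Manifolds with positive curvature}, Pacific J. Math.
\textbf{11} (1961), 165--174.

\bibitem[Fre82]{Fre82}
M.~H. Freedman, \emph{The topology of four-dimensional manifolds},
J. Differential Geom. \textbf{17} (1982), 357--453.

\bibitem[GM69]{GM69}
D.~Gromoll and W.~Meyer, \emph{On complete open manifolds of positive
curvature}, Ann. of Math. (2) \textbf{90} (1969), 75--90.

\bibitem[GW79]{GW79}
R.~E. Greene and H.~Wu, \emph{$C^\infty$ approximations of convex, subharmonic,
and plurisubharmonic functions}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{12}
(1979), 47--84.

\bibitem[Kel19]{Kel19}
M.~Kell, \emph{Sectional curvature-type conditions on metric spaces},
J. Geom. Anal. \textbf{29} (2019).

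\bibitem[KOT12]{KOT12}
K.~Kondo, S.~Ohta, and M.~Tanaka, \emph{Topology of complete Finsler manifolds
with radial flag curvature bounded below}, arXiv:1210.1774 (2012).

\bibitem[Mil63]{Mil63}
J.~Milnor, \emph{Morse theory}, Princeton University Press, 1963.

\bibitem[MT07]{MT07}
J.~Morgan and G.~Tian, \emph{Ricci flow and the Poincar\'e conjecture},
American Mathematical Society, 2007.

\bibitem[Oht09]{Oht09}
S.~Ohta, \emph{Uniform convexity and smoothness, and their applications in
Finsler geometry}, Math. Ann. \textbf{343} (2009), 669--699.

\bibitem[Rad04]{Rad04}
H.-B. Rademacher, \emph{A sphere theorem for non-reversible Finsler metrics},
Math. Ann. \textbf{328} (2004), 373--387.

\bibitem[She01]{She01}
Z.~Shen, \emph{Lectures on Finsler geometry}, World Scientific, 2001.

\bibitem[Sta62]{Sta62}
J.~Stallings, \emph{The piecewise-linear structure of Euclidean space},
Proc. Cambridge Philos. Soc. \textbf{58} (1962), 481--488.

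\bibitem[SZ]{SZ}
Z.~Shen and R.~Zhao, \emph{Finsler manifolds with positive weighted flag
curvature}, preprint.

\bibitem[Sza81]{Sza81}
Z.~I. Szab\'o, \emph{Positive definite Berwald spaces}, Tensor (N.S.)
\textbf{35} (1981), 25--39.

\end{thebibliography}

\end{document}
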